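\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RM}{\mathrm{RM}}

\begin{document}
\begin{center}
\textbf{\Large{Generalized Covering Radii of First-Order\\ Reed--Muller Codes}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}-The $t$-th generalized covering radius $R_t$ of
the first-order Reed--Muller code is the largest Hamming distance of a map
$\F_q^n\to\F_q^t$ from the affine maps. For $q=2$, Liu, Mesnager and Chen
conjectured in 2017 that $R_t\leq(1-2^{-t})(2^n-2^{n/2})$. In this paper the
conjecture is proved for $t=2$, which determines $R_2$ for all even $n\geq4$,
and it is disproved for every $t\geq11$ and every $n\geq22$. More generally, a
counting formula based on Gauss sums shows that, for every $q$ and all
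$n\geq2t$, the difference $q^n-q^{n-t}-R_t$ equals $q^{(n-t)/2}$ up to a
factor $O_q(t^{3/2})$ which does not depend on $n$.

\noindent\textbf{keywords}-generalized covering radius, Reed--Muller code,
vectorial nonlinearity, Gauss sum.

\section{Introduction}

\ \ \ \ Let $C\subseteq\F_q^N$ be a linear code. For
$v_1,\ldots,v_t\in\F_q^N$, let $\mathrm{Supp}(v_1,\ldots,v_t)$ be the set of
coordinates at which some $v_i$ is nonzero. The least size of this set for $t$
independent codewords is the generalized Hamming weight of Wei [17]. Its
covering counterpart, due to Elimelech, Firer and Schwartz [6], is the $t$-th
generalized covering radius
$$R_t(C)=\max_{v_1,\ldots,v_t\in\F_q^N}\ \min_{c_1,\ldots,c_t\in C}
|\mathrm{Supp}(v_1-c_1,\ldots,v_t-c_t)|.$$
Thus $R_1(C)$ is the usual covering radius.

The first-order Reed--Muller code $\RM_q(1,n)$ consists of the affine
functions on $\F_q^n$. A $t$-tuple of words is a map $F:\F_q^n\to\F_q^t$, and
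a $t$-tuple of codewords is an affine map $A$. Writing $Z(H)$ for the number
of zeros of a map $H$, we have
$$R_t(\RM_q(1,n))=q^n-\min_F\max_A Z(F-A).$$
The mean of $Z(F-A)$ over all $A$ is $q^{n-t}$. We define
$\Delta_q(n,t)\geq0$ by
\begin{equation}
R_t(\RM_q(1,n))=q^n-q^{n-t}-\Delta_q(n,t)\,q^{(n-t)/2}.
\end{equation}

Generalized covering radii have been compared with generalized Hamming weights
[1,6] and studied for particular families, among them Reed--Muller codes [7]
and Melas codes [10]. In cryptography, the distance of $F$ from the affine
maps is known as the vectorial nonlinearity of the S-box $F$ ([4,11,12,13]).
For $t=1$ it is classical that $\Delta_q(n,1)=q^{-1/2}$ when $n$ is even
([8,9]), and odd $n$ is treated asymptotically in [15,16]. For $t\geq2$ the
known bounds are far apart. Take $q=2$ and $n\geq2t$. Elimelech, Wei and
Schwartz [7] proved $\Delta_2(n,t)\geq\sqrt{1-2^{-t}}$, while the
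ball-covering bound gives $\Delta_2(n,t)=O(\sqrt{nt})$. Vectorial bent
functions [14] give $\Delta_2(n,t)\leq(1-2^{-t})2^{t/2}$ for even $n$. Liu,
Mesnager and Chen [11] conjectured that the bent value cannot be improved,
namely that
\begin{equation}
R_t(\RM_2(1,n))\leq(1-2^{-t})(2^n-2^{n/2}).
\end{equation}
Nagy [13] verified the corresponding inequality for two classes of bent
functions. Ball covering already contradicts (1.2) when $n\geq2t$ and $2^t$ is
much larger than $nt$, but it says nothing for a fixed $t$ and large $n$. In
that range the bent value has been the best upper bound on $\Delta_2(n,t)$,
and, as far as we know, (1.2) has been decided only for $t=1$.

In this paper we show that $\Delta_q(n,t)$ grows at most polynomially in $t$:
$$q^{-1/2}\leq\Delta_q(n,t)\leq Ct^{3/2}\sqrt{\ln q}\qquad(n\geq2t),$$
with an absolute constant $C$ (Corollary 3.3). The inequality (1.2) turns out
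to be false whenever $t\geq11$ and $n\geq22$ (Theorem 4.4). On the other hand
it is true for $t=2$, and the maps that attain it are exactly the bent ones
(Corollary 4.2). This also raises the lower bound of [7] by a factor tending
to $3$ (Corollary 4.3).

We count zeros by characters, as in the work of Yang, Li, Feng and Lin [18] on
generalized Hamming weights of irreducible cyclic codes. They write the number
of common zeros of a subcode as a sum of exponential sums over a subspace of
an extension field. When the underlying Gauss sums have one common value, the
extremal problem collapses to a much smaller one. A similar collapse occurs for the zeros
of $F-A$, with $F$ built from norm maps: the
$q^{t(n+1)}$ affine maps give rise to only $q^{O(t^3)}$ different sums,
however large $n$ is. A random function of fewer than $4t$ variables then
makes all of these sums small at once. Adding a quadratic bent function in new
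variables is a standard device for $t=1$ [8], and Gauss sums were combined
with a probabilistic choice, in a different way, by Schmidt [15,16]. The use
of higher moments in Section 4 is in the spirit of Carlet and Mesnager [5].

Section 2 collects the facts we need on Gauss sums and two known bounds.
Section 3 contains the counting formula and its consequences for arbitrary
$q$. Section 4 treats the binary case and (1.2), and Section 5 states what
remains open.

\section{Preliminaries}

\subsection{Gauss sums}

\ \ \ \ Let $Q$ be a power of a prime $p$ and $\zeta_p=e^{2\pi\sqrt{-1}/p}$.
We write $T_a^b$ for the trace from $\F_b$ to $\F_a$, and put
$\psi(x)=\zeta_p^{T_p^Q(x)}$ for $x\in\F_Q$. We need the quadratic Gauss sums
of the norm $z\mapsto z^{Q+1}$ from $\F_{Q^2}$ to $\F_Q$. They belong to the
semiprimitive case with index $Q+1$ (see [2, Chapter 11] and [18]), and can be
evaluated directly.

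\textsl{Lemma 2.1:} For $b\in\F_Q^{\ast}$ and $a\in\F_{Q^2}$,
$$\sum_{z\in\F_{Q^2}}\psi\big(bz^{Q+1}-T_Q^{Q^2}(az)\big)
=-Q\,\psi(-a^{Q+1}/b).$$

\textsl{Proof:} The norm takes every nonzero value $Q+1$ times, so
$\sum_z\psi(bz^{Q+1})=1-(Q+1)=-Q$. The general case follows from
$bz^{Q+1}-T_Q^{Q^2}(az)=b(z-a^Q/b)^{Q+1}-a^{Q+1}/b$. \qed

\subsection{Two known bounds}

\ \ \ \ The first is the Norse bound of [8] in its $q$-ary form (compare [9]).
We include a proof because it is needed on arbitrary subsets.

\textsl{Lemma 2.2:} Let $S\subseteq\F_q^n$, $|S|=N\geq1$ and $f:S\to\F_q$.
Then some affine function agrees with $f$ on at least $(N+\sqrt N)/q$ points
of $S$.

\textsl{Proof:} For $a\in\F_q^n$ and $c\in\F_q$ put
$e_c=\sharp\{x\in S:f(x)-a\cdot x=c\}-N/q$. Counting pairs of points, the mean
of $\sum_ce_c^2$ over $a$ is $N+N(N-1)/q-N^2/q=N(q-1)/q$. Fix $a$ for which
the sum is at least this mean, and let $m=\max_ce_c$. The numbers $m-e_c$ are
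nonnegative with sum $qm$, so
$qm^2+\sum_ce_c^2=\sum_c(m-e_c)^2\leq q^2m^2$. Hence $m\geq\sqrt N/q$. \qed

\textsl{Lemma 2.3:} (Bernstein's inequality, [3, Section 2.8]) Let
$X_1,\ldots,X_D$ be independent real random variables with $\E X_i=0$,
$|X_i|\leq M$ and $\sum_i\E X_i^2\leq v$. For $\lambda>0$,
$$\Pr\Big[\sum_iX_i\geq\lambda\Big]\leq
\exp\Big(-\frac{\lambda^2}{2(v+M\lambda/3)}\Big).$$

\section{General Results}

\ \ \ \ The following notation is used throughout this section.
\begin{itemize}
\item[(A)] $Q=q^t$, and $\F_q^t$ is identified with $\F_Q$. The words
``linear'' and ``affine'' always refer to $\F_q$.
\item[(B)] $n=d+2ts$ with integers $d,s\geq0$, and $D=q^d$. We identify
$\F_q^n$ with $\F_q^d\times(\F_{Q^2})^s$.
\item[(C)] For $G:\F_q^d\to\F_Q$, the map $F_G:\F_q^n\to\F_Q$ is
$$F_G(y,z_1,\ldots,z_s)=G(y)+z_1^{Q+1}+\cdots+z_s^{Q+1}.$$
\item[(D)] $\mathcal M$ is the set of arrays
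$\mu=(\mu_{ij})_{1\leq i\leq j\leq t-1}$ over $\F_Q$, so that
$|\mathcal M|=Q^{t(t-1)/2}$. For $\mu\in\mathcal M$ and $c\in\F_Q$,
$$\varphi_\mu(c)=\sum_{b\in\F_Q^{\ast}}\psi\Big(bc-\sum_{1\leq i\leq j\leq t-1}
\mu_{ij}\,b^{q^i+q^j-1}\Big).$$
\end{itemize}

The function $\varphi_\mu$ is real. This is clear for even $q$. For odd $q$
all the exponents of $b$ are odd, so $b\mapsto-b$ conjugates each term. By the
triangle inequality and the orthogonality of characters,
\begin{equation}
|\varphi_\mu(c)|\leq Q-1,\qquad\sum_{c\in\F_Q}\varphi_\mu(c)=0,\qquad
\frac1Q\sum_{c\in\F_Q}\varphi_\mu(c)^2=Q-1.
\end{equation}

The next formula is the basis of the paper. The point is that $\mathcal M$
does not depend on $s$.

\textsl{Theorem 3.1:} For every affine map $A:\F_q^n\to\F_Q$ there are
$\mu\in\mathcal M$ and an affine map $B:\F_q^d\to\F_Q$ such that, for all $G$,
\begin{equation}
Z(F_G-A)=q^{n-t}+(-1)^sQ^{s-1}\sum_{y\in\F_q^d}\varphi_\mu\big(G(y)-B(y)\big).
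\end{equation}
If $s=0$, one can take $\mu=0$.

\textsl{Proof:} As in the proof of [18, Theorem 3.1], we detect zeros by
additive characters:
\begin{equation}
Z(F_G-A)=q^{n-t}+\frac1Q\sum_{b\in\F_Q^{\ast}}\sum_{x\in\F_q^n}
\psi\big(b(F_G(x)-A(x))\big).
\end{equation}
Write $A(y,z_1,\ldots,z_s)=A_0(y)+\sum_{\nu=1}^sL_\nu(z_\nu)$, where $A_0$ is
affine and each $L_\nu:\F_{Q^2}\to\F_Q$ is linear. The trace form of
$\F_{Q^2}$ over $\F_q$ is nondegenerate, so there are linear maps
$a_\nu:\F_Q\to\F_{Q^2}$ with
$$T_q^Q(bL_\nu(z))=T_q^{Q^2}(a_\nu(b)z)\qquad(b\in\F_Q,\ z\in\F_{Q^2}).$$
Therefore $\psi(bL_\nu(z))=\psi(T_Q^{Q^2}(a_\nu(b)z))$. Applying Lemma 2.1 to
each variable $z_\nu$, we turn (3.3) into
\begin{equation}
Z(F_G-A)=q^{n-t}+(-1)^sQ^{s-1}\sum_{y}\sum_{b\in\F_Q^{\ast}}
\psi\Big(b(G(y)-A_0(y))-\frac{P(b)}b\Big),
\end{equation}
where $P(b)=\sum_{\nu=1}^sa_\nu(b)^{Q+1}$.

Every linear map $a:\F_Q\to\F_{Q^2}$ has the form
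$a(b)=\sum_{i=0}^{t-1}\alpha_ib^{q^i}$ with $\alpha_i\in\F_{Q^2}$. Indeed,
these $Q^{2t}$ polynomials define distinct linear maps, and there are exactly
$Q^{2t}$ linear maps. Since $b^Q=b$,
$$a(b)^{Q+1}=\sum_i\alpha_i^{Q+1}b^{2q^i}
+\sum_{i<j}(\alpha_i\alpha_j^Q+\alpha_j\alpha_i^Q)\,b^{q^i+q^j},$$
and all the coefficients lie in $\F_Q$. Summing over $\nu$ gives
$$\frac{P(b)}b=\sum_{0\leq i\leq j\leq t-1}\mu_{ij}\,b^{q^i+q^j-1}
\qquad(\mu_{ij}\in\F_Q),$$
where all $\mu_{ij}$ are zero if $s=0$. For the terms with $i=0$ we have
$\psi(\mu_{0j}b^{q^j})=\psi(\mu_{0j}^{q^{t-j}}b)$. Hence (3.4) is (3.2) with
$B=A_0+\sum_{j=0}^{t-1}\mu_{0j}^{q^{t-j}}$ and $\mu=(\mu_{ij})_{i\geq1}$.
Neither $B$ nor $\mu$ depends on $G$. \qed

We now choose $G$ at random.

\textsl{Theorem 3.2:} Let $r=t(t-1)/2$ if $s\geq1$, and $r=0$ if $s=0$. Let
$\kappa\geq(r+d+1)\ln Q$, and suppose that $\lambda>0$ satisfies
\begin{equation}
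\lambda^2>2\kappa(Q-1)(D+\lambda/3).
\end{equation}
Then there is $G$ such that $Z(F_G-A)<q^{n-t}+Q^{s-1}\lambda$ for every affine
map $A$.

\textsl{Proof:} Take the values $G(y)$ independent and uniform in $\F_Q$, and
fix a pair $(\mu,B)$. The $D$ real random variables
$X_y=(-1)^s\varphi_\mu(G(y)-B(y))$ are independent. By (3.1) they have mean
$0$, variance $Q-1$ and absolute value at most $Q-1$. Lemma 2.3 and (3.5) give
$\Pr[\sum_yX_y\geq\lambda]<e^{-\kappa}$. At most $Q^r\cdot Q^{d+1}\leq
e^{\kappa}$ pairs $(\mu,B)$ are needed in Theorem 3.1. So for some $G$ the sum
$\sum_yX_y$ is less than $\lambda$ for all of these pairs, and (3.2) gives the
conclusion. \qed

\textsl{Corollary 3.3:} For every prime power $q$, every $t\geq1$ and every
$n\geq2t$,
$$q^{-1/2}\leq\Delta_q(n,t)\leq
t\sqrt{(t+7)\ln q}+\tfrac13t^2(t+7)\,q^{-t/2}\ln q.$$
In particular $\Delta_q(n,t)\leq Ct^{3/2}\sqrt{\ln q}$ for an absolute
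constant $C$.

\textsl{Proof:} Let $F:\F_q^n\to\F_q^t$. Its first $t-1$ coordinates agree
with a constant map on a set $S$ of at least $q^{n-t+1}$ points. Lemma 2.2,
applied to the last coordinate on $S$, gives an affine $A$ with
$Z(F-A)\geq q^{n-t}+q^{(n-t-1)/2}$. This is the lower bound.

For the upper bound, write $n=d+2ts$ with $2t\leq d\leq4t-1$. Then
$r+d+1\leq t(t+7)/2$, so we may take
\begin{equation}
\kappa=\tfrac12t^2(t+7)\ln q.
\end{equation}
Put $\lambda=\sqrt{2\kappa QD}+\frac23\kappa Q$. Then
$$\lambda^2=\lambda\sqrt{2\kappa QD}+\tfrac23\kappa Q\lambda
>2\kappa Q(D+\lambda/3),$$
so (3.5) holds. Since $Q^s=q^{(n-d)/2}$ and $d\geq2t$,
$$Q^{s-1}\lambda=q^{(n-t)/2}\Big(\sqrt{2\kappa}+\tfrac23\kappa\,q^{(t-d)/2}\Big)
\leq q^{(n-t)/2}\Big(\sqrt{2\kappa}+\tfrac23\kappa\,q^{-t/2}\Big).$$
Theorem 3.2 now gives the upper bound. The last assertion follows because
$t^{3/2}q^{-t/2}\sqrt{\ln q}$ is bounded. \qed

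\textsl{Remark:} (1) For given $q$ and $t$, only $2t$ values of $d$ occur, and
$G$ depends only on $d$ and the parity of $s$. A finite list of tables
therefore serves all $n\geq2t$.

(2) The function $G$ cannot be omitted. If $d=0$, $G=0$ and $s\geq2$ is even,
then $F_G$ is bent and (3.2) gives $Z(F_G)=q^{n-t}+(1-q^{-t})q^{n/2}$. For
$q=2$ this is the value predicted by (1.2).

\section{Further Results on $R_t$ for Binary Codes}

\ \ \ \ In this section $q=2$. We first prove (1.2) for $t=2$, and then derive
its failure for $t\geq11$ from Theorem 3.2.

\medskip
(I) The case $t=2$

We work on an arbitrary set $S\subseteq\F_2^n$ with $|S|=N\geq1$. For a map
$F=(f_1,f_2):S\to\F_2^2$, put $f_3=f_1+f_2$ and
$$w_i(a)=N^{-1/2}\sum_{x\in S}(-1)^{f_i(x)+a\cdot x}
\qquad(a\in\F_2^n,\ i=1,2,3).$$
When $S=\F_2^n$, the map $F$ is called bent if $|w_i(a)|=1$ for all $i$ and
$a$.

\textsl{Theorem 4.1:} For every $F:S\to\F_2^2$, with zeros counted in $S$,
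$$\max_AZ(F-A)\geq\frac{N+3\sqrt N}4.$$
Equality holds if and only if $|w_i(a)|=1$ for all $i$ and $a$.

\textsl{Proof:} For $A(x)=(a_1\cdot x+c_1,\,a_2\cdot x+c_2)$, put
$a_3=a_1+a_2$, $c_3=c_1+c_2$ and $u_i=(-1)^{c_i}w_i(a_i)$. The character
expansion used in (3.3) reads
\begin{equation}
Z(F-A)=\frac N4+\frac{\sqrt N}4\,(u_1+u_2+u_3).
\end{equation}
We choose $A$ uniformly at random and put $\delta=N^{-1/2}$. Below, $(i,j,k)$
is any ordering of $(1,2,3)$. The pairs $(a_i,c_i)$ and $(a_j,c_j)$ are
independent and uniform, and $(a_k,c_k)$ is their sum. In particular $u_i$ and
$u_j$ are independent.

\emph{Step 1: moments.} Averaging over $c_1$ and $c_2$ shows that
\begin{equation}
\E\,u_1^{e_1}u_2^{e_2}u_3^{e_3}=0\quad\textrm{unless }
e_1\equiv e_2\equiv e_3\pmod2.
\end{equation}
Averaging over $a_j$ and using $f_j+f_k=f_i$, we get
\begin{equation}
\E[u_ju_k\mid a_i,c_i]
=\frac{(-1)^{c_i}}N\sum_{x\in S}(-1)^{f_i(x)+a_i\cdot x}=\delta u_i.
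\end{equation}
For $y\in\F_2^n$ let
$$\rho_i(y)=\frac1N\sum_{x\in S\cap(S+y)}(-1)^{f_i(x)+f_i(x+y)}.$$
Then $\rho_i(0)=1$ and $w_i(a)^2=\sum_y\rho_i(y)(-1)^{a\cdot y}$. Put
$$\sigma_i=\sum_{y\neq0}\rho_i(y)^2,\qquad
\sigma=\sigma_1+\sigma_2+\sigma_3,\qquad
\tau=\sum_{y\neq0}\rho_1(y)\rho_2(y)\rho_3(y).$$
By orthogonality,
\begin{equation}
\E u_i^2=1,\qquad\E u_i^4=1+\sigma_i,\qquad\E\,u_1^2u_2^2u_3^2=1+\tau.
\end{equation}

\emph{Step 2: we have $\sigma+9\tau\geq0$.} Fix $y\neq0$ and write
$\rho_i=\rho_i(y)$. It suffices to show that
$\rho_1^2+\rho_2^2+\rho_3^2+9\rho_1\rho_2\rho_3\geq0$, and we may assume
$\rho_1\rho_2\rho_3<0$. For each $x\in S\cap(S+y)$, the three signs
$\mathrm{sgn}(\rho_i)(-1)^{f_i(x)+f_i(x+y)}$ have product $-1$, so their sum
is at most $1$. Summing over $x$ gives $|\rho_1|+|\rho_2|+|\rho_3|\leq1$. By
the inequality of arithmetic and geometric means,
$$\sum_i\rho_i^2\geq\Big(\sum_i\rho_i^2\Big)\Big(\sum_i|\rho_i|\Big)
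\geq9|\rho_1\rho_2\rho_3|.$$

\emph{Step 3: a test polynomial.} Define
$$J_i=\E\Big[(1+u_i)^2(u_j+u_k)^2\big((3-u_i)^2-(u_j+u_k)^2\big)\Big].$$
Let $g(u)=(1+u)^2(3-u)^2=9+12u-2u^2-4u^3+u^4$. By pairwise independence and
(4.2)--(4.4),
\begin{align*}
\E\big[g(u_i)(u_j+u_k)^2\big]&=2\,\E g(u_i)+2\delta\,\E[u_ig(u_i)]\\
&=16+16\delta+(2-8\delta)\sigma_i.
\end{align*}
Next, (4.3) gives $\E[u_iu_j^3u_k]=\delta(1+\sigma_j)$. Discarding the terms
that vanish by (4.2), we find
\begin{align*}
\E\big[(1+u_i)^2(u_j+u_k)^4\big]
&=\E\big[(1+u_i^2)(u_j^4+u_k^4+6u_j^2u_k^2)\big]\\
&\qquad+8\,\E\big[u_iu_j^3u_k+u_iu_ju_k^3\big]\\
&=16+16\delta+(2+8\delta)(\sigma_j+\sigma_k)+6\tau.
\end{align*}
Hence $J_i=2\sigma_i-2(\sigma_j+\sigma_k)-8\delta\sigma-6\tau$. By Step 2,
\begin{equation}
J_1+J_2+J_3=-2(\sigma+9\tau)-24\delta\sigma\leq-24\delta\sigma.
\end{equation}

\emph{Step 4: conclusion.} Suppose that $u_1+u_2+u_3\leq3$ for every $A$.
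Changing $c_j$ while keeping $c_i$ fixed changes the signs of $u_j$ and $u_k$.
So $|u_j+u_k|\leq3-u_i$ for every $A$, and therefore $J_i\geq0$. Now (4.5)
forces $\sigma=0$, which means that $|w_i(a)|=1$ for all $i$ and $a$.

Conversely, suppose that all $|w_i(a)|$ equal $1$. Then $u_1+u_2+u_3\leq3$.
Moreover $\E[(1+u_1)^2(u_2+u_3)^2]=4+4\delta>0$, so some $A$ has $u_1=1$ and
$u_2=u_3$. After changing $c_2$ if necessary, $u_1+u_2+u_3=3$.

Thus the maximum of $u_1+u_2+u_3$ is $3$ when all $|w_i(a)|$ equal $1$, and is
greater than $3$ otherwise. The theorem follows from (4.1). \qed

\textsl{Corollary 4.2:} (1) Let $C$ be a binary linear code of length $N$
which contains the all-one word and has a generator matrix with distinct
columns. Then $R_2(C)\leq\frac34(N-\sqrt N)$.

(2) The inequality (1.2) holds for $t=2$ and all $n$. For even $n\geq4$,
$$R_2(\RM_2(1,n))=\tfrac34\,(2^n-2^{n/2}),$$
and the maps at this distance from the affine maps are exactly the bent maps.

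\textsl{Proof:} Choose a generator matrix of $C$ whose first row is the
all-one word. The remaining rows identify the coordinates with a set $S$ of
$N$ distinct points, and $C$ with the affine functions restricted to $S$. So
(1) follows from Theorem 4.1. For (2) take $S=\F_2^n$. Bent maps exist for
even $n\geq4$: compose the multiplication map of $\F_{2^{n/2}}$ with a linear
surjection onto $\F_2^2$ ([14]). \qed

Since Theorem 4.1 holds on every subset, it can be applied repeatedly.

\textsl{Corollary 4.3:} For all $n,t\geq1$,
$$\Delta_2(n,t)\geq\left\{\begin{array}{ll}
3-3\cdot2^{-t/2},&\textrm{if $t$ is even}\\
3-(3\sqrt2-1)\,2^{-t/2},&\textrm{if $t$ is odd.}
\end{array}\right.$$

\textsl{Proof:} Write $\Delta_t=\Delta_2(n,t)$ and $\Delta_0=0$. Lemma 2.2
gives $\Delta_1\geq2^{-1/2}$. Let $t\geq2$ and $F:\F_2^n\to\F_2^t$. The first
$t-2$ coordinates of $F$ agree with an affine map on a set $S$ of size
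$$N\geq2^{n-t+2}+\Delta_{t-2}\,2^{(n-t+2)/2}\geq2^{n-t+2}.$$
Applying Theorem 4.1 to the last two coordinates on $S$, we get
$\Delta_t\geq\frac12\Delta_{t-2}+\frac32$. That is,
$3-\Delta_t\leq\frac12(3-\Delta_{t-2})$, and the result follows by induction.
\qed

\medskip
(II) The case $t\geq11$

\textsl{Theorem 4.4:} For every $t\geq11$ and every $n\geq22$,
$$R_t(\RM_2(1,n))>(1-2^{-t})(2^n-2^{n/2}).$$

\textsl{Proof:} We need a map $F$ such that, for all affine $A$,
\begin{equation}
Z(F-A)<2^{n-t}+(1-2^{-t})2^{n/2}.
\end{equation}
Take $\lambda=(Q-1)\sqrt D$ in Theorem 3.2. Then
$Q^{s-1}\lambda=(1-2^{-t})2^{n/2}$, and (3.5) is equivalent to
$$\kappa\Big(\frac2{Q-1}+\frac2{3\sqrt D}\Big)<1.$$
So (4.6) holds for some $F_G$ as soon as
\begin{equation}
\kappa<\tfrac38\min\{Q-1,\sqrt D\}.
\end{equation}
We distinguish three cases.

(1) $n\geq2t$. Choose $2t\leq d\leq4t-1$ and $\kappa$ as in (3.6). Then
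$\sqrt D\geq Q$, and (4.7) becomes
$$\tfrac12t^2(t+7)\ln2<\tfrac38(2^t-1).$$
For $t=11$ the left side is less than $755$ and the right side is greater than
$767$. When $t\geq11$ increases by one, the left side is multiplied by less
than $2$ and the right side by more than $2$. So (4.7) holds for all
$t\geq11$.

(2) $t\leq n<2t$. Take $d=n$, $s=0$ and $\kappa=n(n+1)\ln2$. Since
$Q>2^{n/2}$, it is enough that $n(n+1)\ln2<\frac38(2^{n/2}-1)$. For $n=22$ the
left side is less than $351$ and the right side is greater than $767$. When
$n\geq22$ increases by one, the left side is multiplied by $1+2/n<\sqrt2$ and
the right side by more than $\sqrt2$.

(3) $n<t$. The right side of (4.6) is at least $2^{n/2}$. Let
$m=\lceil2^{n/2}\rceil$, so that $m>n(n+1)$. A uniformly random map
$\F_2^n\to\F_2^n$ agrees with a fixed affine map on at least $m$ points with
probability at most $\binom{2^n}m2^{-nm}\leq1/m!<2^{-m}$. There are
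$2^{n(n+1)}<2^m$ affine maps, so some map agrees with each of them on fewer
than $2^{n/2}$ points. Appending $t-n$ zero coordinates gives the required
$F$. \qed

\section{Conclusion}

\ \ \ \ Formula (3.2) reduces the distance of $F_G$ from all affine maps to a
family of sums whose size is bounded independently of $n$. It follows that for
fixed $q$, uniformly in $n\geq2t$ and as $t\to\infty$,
$$R_t(\RM_q(1,n))=q^n-q^{n-t}-q^{(n-t)/2+O(\log t)}.$$
Thus the second-moment bound of [7] has the correct exponential order in $t$,
and the bound given by bent functions does not. The conjecture of Liu,
Mesnager and Chen is true for $t\leq2$ and false for $t\geq11$, $n\geq22$.

Two questions are not answered here. We have not decided (1.2) for
$3\leq t\leq10$, nor for all pairs with $n\leq21$. Also, our bounds on
$\Delta_2(n,t)$ for $n\geq2t$ are $3-o(1)$ and $(\sqrt{\ln2}+o(1))t^{3/2}$ as
$t\to\infty$, and we do not know whether $\Delta_2(n,t)$ tends to infinity
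with $t$ in this range.

\end{document}
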